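\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A short proof of rational homology vanishing]{A short proof of the rational homology vanishing theorem for hypersurfaces in aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Zhu proved that, for $3\leq n\leq 7$, the generalized filling radius conjecture in dimension $n-1$ forces every map from a closed $n$-manifold of positive scalar curvature to an aspherical $(n+1)$-manifold to vanish on $H_n(\cdot,\mathbb Q)$. We give a short proof of their theorem. The quantitative topology in the original argument is replaced by one center of mass formula in a Rips complex. No metric on the target is used, and closed and open targets are treated together.
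\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature restricts how much of a closed manifold can be seen from its fundamental group. A precise form of this principle is Gromov's {\it $\mathbb Q$-homology vanishing conjecture} \cite{Gro23}: a map from a closed manifold of positive scalar curvature to an aspherical space sends the rational fundamental class to zero. It contains the aspherical conjecture, that no closed aspherical manifold has positive scalar curvature. The latter was proved in dimension three by Gromov-Lawson \cite{GL83}, and in dimensions four and five by Chodosh-Li \cite{CL24} and Gromov \cite{Gro20}.

The argument of \cite{Gro20} passes through the filling radius \cite{Gro83}. Let $\Sigma^m$ be a closed connected oriented Riemannian manifold. The Kuratowski map
$$\mathcal K:\Sigma\to L^\infty(\Sigma),\qquad \mathcal K(p)=\dist_\Sigma(p,\cdot),$$
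preserves distances. The {\it filling radius} $r_f(\Sigma)$ is the infimum of those $r>0$ for which $\mathcal K_*[\Sigma]$ vanishes in the integral homology of the $r$-neighborhood of $\mathcal K(\Sigma)$.

\begin{definition}
We say that $(\Sigma,g)$ has {\it $\mathbb T^l$-stabilized scalar curvature at least $1$} if, for some positive smooth functions $v_1,\ldots,v_l$ on $\Sigma$, the metric $g+\sum_i v_i^2\,\mathrm d\theta_i^2$ on $\Sigma\times\mathbb T^l$ has scalar curvature at least $1$.
\end{definition}

The {\it generalized filling radius conjecture} in dimension $m$ is the following statement.

\begin{conjecture}\label{Conj: fill}
There is a constant $C(m)$ such that $r_f(\Sigma)\leq C(m)$ for every closed connected oriented Riemannian $m$-manifold $\Sigma$ with $\mathbb T^l$-stabilized scalar curvature at least $1$.
\end{conjecture}

The purpose of this note is to give a short proof of the main theorem of He-Zhu \cite{HZ23}.

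\begin{theorem}[He-Zhu]\label{Thm: vanishing}
Let $3\leq n\leq 7$ and assume Conjecture \ref{Conj: fill} in dimension $n-1$. If $M^n$ is a closed manifold that carries a metric of positive scalar curvature and $X^{n+1}$ is an aspherical manifold, then every continuous map $f:M\to X$ satisfies $f_*[M]=0$ in $H_n(X,\mathbb Q)$.
\end{theorem}

As in \cite{HZ23}, manifolds are smooth, and $X$ need not be compact or orientable. Conjecture \ref{Conj: fill} holds for $m\leq 3$ by \cite{Gro83, Gro20, CL24, LM23}, so the theorem is unconditional for $n=4$. From this case He and Zhu deduce a splitting theorem for aspherical $5$-manifolds with two ends.

A recent preprint of OpenAI \cite{OAI26} gives a proof of the full $\mathbb Q$-homology vanishing conjecture, and hence of the conclusion of Theorem \ref{Thm: vanishing} without any filling hypothesis. That proof is much longer. It uses auxiliary parameter manifolds, an iteration of metric deformations governed by a nonlinear elliptic equation, and a torical obstruction theorem in arbitrarily high dimensions. We make no use of it.

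We keep the outline of \cite{HZ23}, which builds on \cite{CL24, Gro20}. One chooses a curve dual to $f_*[M]$, passes to a cover with cyclic or trivial fundamental group, cuts the cover of $M$ along a $\mu$-bubble, and caps off the bubble away from the curve. Most of the work in \cite{HZ23} goes into the choice of the curve and the cover and into the construction of the cap. We simplify these as follows.
\begin{itemize}
\item In \cite{HZ23} the cap is built in a cover of $X$. Three lemmas extend a map over a filling polyhedron, with a new diameter estimate on each skeleton. We build the cap in a Rips complex of a cover of $M$, by the explicit formula \eqref{Eq: center}. The map $f$ is extended to the Rips complex once, before the bubble is chosen, and the extension needs no estimate.
\item The cover must have no short essential loops. In \cite{HZ23} this comes from a compactness argument with deck transformations. We read it off from the periods of the $1$-form dual to $f_*[M]$.
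\item For open $X$, a second argument is given in \cite{HZ23}, based on a geodesic line obtained as a limit of minimizing segments. For us any proper curve will do, and one argument covers both cases.
\end{itemize}
The only analytic ingredient is the standard $\mu$-bubble lemma, which is also used in \cite{HZ23}.

The tools themselves are not new. The relation between Rips complexes and the filling radius was developed by Lim-M\'emoli-Okutan \cite{LMO24}. Lemma \ref{Lem: center} is a version of one direction of that relation, proved by averaging in the spirit of Dugundji's extension theorem \cite{Dug51}. Comparing a contractible space with Rips complexes is a standard device of coarse geometry \cite{Roe03}, and Rips complexes of the fundamental group also appear in \cite{OAI26}.

\section{The proof}

We start with the $\mu$-bubble lemma, which is due to Gromov (see \cite[Theorem 2]{Gro20} and \cite[Section 5.4]{Gro23}). Its usual derivation is recalled in Appendix \ref{Append}.

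\begin{lemma}\label{Lem: bubble}
Let $N^n$, $3\leq n\leq 7$, be a complete connected oriented Riemannian manifold with scalar curvature $R\geq 2$. Every compact set $K\subset N$ lies in the interior of a compact smooth domain $\Omega$ such that each component of $\partial\Omega$ has $\mathbb T^1$-stabilized scalar curvature at least $1$. Here $\partial\Omega$ may be empty.
\end{lemma}

Next, fix $C>0$ and put $D=2C+2$. Let $N$ be a complete connected Riemannian manifold, triangulated by simplices of diameter at most $1$. The {\it Rips complex} $P(N)$ has the same vertices as $N$, and a finite set of vertices spans a simplex if its diameter in $N$ is at most $D$. This complex is locally finite and contains $N$ as a subcomplex.

\begin{lemma}\label{Lem: center}
Let $\Sigma\subset N$ be a closed connected oriented submanifold whose induced Riemannian metric satisfies $r_f(\Sigma)<C$. Then $\Sigma$ is null-homologous in the subcomplex $Q\subset P(N)$ spanned by the vertices at distance at most $1$ from $\Sigma$.
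\end{lemma}

\begin{proof}
The complex $Q$ is finite and contains $\Sigma$. Realize it in the Euclidean space that has its vertices as a basis, so that points of $\Sigma$ become vectors. Let $U$ be the open $C$-neighborhood of $\mathcal K(\Sigma)$ in $L^\infty(\Sigma)$. For $u\in U$ define
\begin{equation}\label{Eq: center}
b(u)=\frac{\int_\Sigma w(u,p)\,p\,\mathrm dp}{\int_\Sigma w(u,p)\,\mathrm dp},\qquad w(u,p)=\max\{C-\|u-\mathcal K(p)\|_\infty,\,0\},
\end{equation}
where $\mathrm dp$ is the Riemannian measure. The denominator is positive and $w$ is Lipschitz in $u$, so $b$ is continuous.

The set $S_u=\{p\in\Sigma:w(u,p)>0\}$ has diameter at most $2C$ in $\Sigma$, hence also in $N$. The vertices of the simplices of $N$ that meet $S_u$ therefore form a set of diameter at most $2C+2$. They span a simplex $\Delta_u$ of $Q$ containing $S_u$, and $b(u)\in\Delta_u$ by convexity. Thus $b$ maps $U$ to $Q$.

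If $u=\mathcal K(p)$, then $p\in S_u$, so the segment from $p$ to $b(\mathcal K(p))$ lies in $\Delta_u$. Hence the inclusion $\Sigma\to Q$ is homotopic to $b\circ\mathcal K$. Since $r_f(\Sigma)<C$, we have $\mathcal K_*[\Sigma]=0$ in $U$, and the lemma follows.
\end{proof}

A {\it proper curve} in a manifold is a smooth proper map $\gamma$ from $L=\mathbb S^1$ or $L=\mathbb R$. In an oriented $(n+1)$-manifold, a finite $n$-chain whose boundary misses $\gamma$ has an intersection number with $\gamma$. This number is additive, and it vanishes for boundaries and for chains that miss $\gamma$. For a map transverse to $\gamma$ it is the signed count of intersections.

\begin{lemma}\label{Lem: curve}
Let $X^{n+1}$ be a connected oriented manifold and $0\neq\beta\in H_n(X,\mathbb Q)$. There are a closed compactly supported $1$-form $\omega$ and a proper curve $\gamma$ such that $\beta\cdot\gamma=\int_\gamma\omega\neq 0$.
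\end{lemma}

\begin{proof}
Let $\omega$ represent the Poincar\'e dual of $\beta$, which is a non-zero class in $H^1_c(X,\mathbb R)$. With the appropriate sign, $\beta\cdot\gamma=\int_\gamma\omega$ for every proper curve $\gamma$. If $\omega$ is not exact, it has non-zero integral over some loop.

Suppose that $\omega=\mathrm d\varphi$, and let $K$ be a compact smooth domain containing the support of $\omega$. Then $X\setminus K$ has finitely many components, and $\varphi$ is constant on each. No function $\varphi-c$ with $c\in\mathbb R$ has compact support, because $[\omega]\neq0$. So there are two components with non-compact closure on which $\varphi$ takes different values. Let $\gamma$ come from infinity in one of them and go to infinity in the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: vanishing}]
Suppose that $f_*[M]\neq 0$. We may take $M$ connected and oriented, since a non-orientable component has no rational homology in degree $n$. We may also take $f$ smooth and scale the metric so that $R\geq 2$. Replace $M$ by a cover of degree at most two on which $f^*TX$ is orientable, and then lift $f$ to the cover of $X$ corresponding to $f_*\pi_1(M)$. The class $f_*[M]$ stays non-zero. We have thus arranged that $X$ is oriented and that $\pi_1(M)$ maps onto $\Gamma=\pi_1(X)$.

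Let $\tilde X$ be the universal cover of $X$ and let $\tilde M\to M$ be its pullback by $f$. Then $\tilde M$ is connected, $\Gamma$ acts on it freely by isometries, and $f$ lifts to an equivariant map $\tilde f:\tilde M\to\tilde X$. Triangulate $M$ so finely that the lifted simplices have diameter at most $1$. All Rips complexes below are formed with $C=C(n-1)+1$ and $D=2C+2$, where $C(n-1)$ is the constant of Conjecture \ref{Conj: fill}.

\medskip
{\it Step 1. The curve and the cover.} Apply Lemma \ref{Lem: curve} to $f_*[M]$ to get $\omega$ and $\gamma:L\to X$, and perturb $\gamma$ on a compact set to make it transverse to $f$. If $L=\mathbb R$, let $\Lambda\subset\Gamma$ be the trivial subgroup. If $L=\mathbb S^1$, replace $\gamma$ by an iterate so that
\begin{equation}\label{Eq: period}
\Big|\int_\gamma\omega\Big|>3D\max_M|f^*\omega|,
\end{equation}
and let $\Lambda$ be generated by $[\gamma]$. This element has infinite order because $\int_\gamma\omega\neq 0$.

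Put $\hat X=\tilde X/\Lambda$ and $\hat M=\tilde M/\Lambda$. The curve $\gamma$ lifts to a proper curve $\hat\gamma:L\to\hat X$. As $\hat X$ is homotopy equivalent to a point or a circle,
\begin{equation}\label{Eq: acyclic}
H_n(\hat X,\mathbb Z)=0.
\end{equation}
We also have
\begin{equation}\label{Eq: displacement}
\dist(x,\tau x)>3D\qquad\mbox{for all }x\in\tilde M\mbox{ and }\tau\in\Lambda\setminus\{1\}.
\end{equation}
Indeed, a shortest path from $x$ to $\tau x$ projects to a loop $c$ in $M$ such that $f\circ c$ is freely homotopic to a non-zero power of $\gamma$. Hence $|\int_cf^*\omega|\geq|\int_\gamma\omega|$, and \eqref{Eq: period} shows that $c$ is longer than $3D$.

\medskip
{\it Step 2. Extension to the Rips complex.} The group $\Gamma$ acts on $\tilde P=P(\tilde M)$ with finitely many orbits of simplices, so $P=\tilde P/\Gamma$ is compact. The stabilizer of a simplex permutes its vertices freely and is therefore finite. It is in fact trivial, because the fundamental group of a finite-dimensional aspherical complex is torsion-free \cite[Proposition 2.45]{Hat02}. Since $\tilde X$ is contractible, we can extend $\tilde f$, one orbit of simplices at a time, to an equivariant map $\tilde P\to\tilde X$. With $\hat P=\tilde P/\Lambda$, it induces the diagram
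\begin{equation*}
\xymatrix{\hat M\ar@{^{(}->}[r]\ar[d]&\hat P\ar[r]^{\hat F}\ar[d]&\hat X\ar[d]&L\ar[l]_{\hat\gamma}\ar@{=}[d]\\
M\ar@{^{(}->}[r]&P\ar[r]^{F}&X&L\ar[l]_{\gamma}}
\end{equation*}
in which $F|_M=f$. By equivariance, the covering $\hat P\to P$ is the pullback of $\hat X\to X$ by $F$. Hence the projection
\begin{equation}\label{Eq: intersections}
\{(y,t)\in\hat P\times L:\hat F(y)=\hat\gamma(t)\}\to\{(y,t)\in P\times L:F(y)=\gamma(t)\}
\end{equation}
is a homeomorphism. The set on the right is compact, since $P$ is compact and $\gamma$ is proper. Moreover, \eqref{Eq: intersections} matches the intersections of $\hat F|_{\hat M}$ and $\hat\gamma$ with those of $f$ and $\gamma$, and it preserves their signs. We conclude that
\begin{itemize}
\item[(a)] the set $A=\hat F^{-1}(\hat\gamma(L))\subset\hat P$ is compact;
\item[(b)] the signed count of intersections of $\hat F|_{\hat M}$ with $\hat\gamma$ is $f_*[M]\cdot\gamma\neq0$.
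\end{itemize}

We claim that $\hat P$ is the Rips complex $P(\hat M)$. The projection $\tilde M\to\hat M$ does not increase distances, and by \eqref{Eq: displacement} it is injective on the vertices of each simplex of $\tilde P$. So it carries each simplex of $\tilde P$ isomorphically onto one of $P(\hat M)$. Conversely, let $v_0,\ldots,v_k$ span a simplex of $P(\hat M)$, and fix a lift $\tilde v_0$. By \eqref{Eq: displacement}, each $v_i$ has exactly one lift $\tilde v_i$ within distance $D$ of $\tilde v_0$. Given $i$ and $j$, choose $\tau\in\Lambda$ with $\dist(\tilde v_i,\tau\tilde v_j)\leq D$. Then $\dist(\tilde v_j,\tau\tilde v_j)\leq 3D$, so $\tau=1$. Thus the simplex lifts to $\tilde P$, uniquely up to $\Lambda$, and the claim follows.

\medskip
{\it Step 3. Cutting and capping.} Let $W\subset\hat M$ be the set of vertices of those simplices of $\hat P$ that meet $A$. It is finite by (a). Apply Lemma \ref{Lem: bubble} to the closed $1$-neighborhood $K$ of $W$ in $\hat M$, and let $\Omega$ be the resulting domain. The set $A\cap\hat M$ lies in $K$, hence in the interior of $\Omega$.

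Each component $\Sigma$ of $\partial\Omega$ has $r_f(\Sigma)<C$ by Conjecture \ref{Conj: fill}. By Lemma \ref{Lem: center}, it bounds in the subcomplex of $\hat P=P(\hat M)$ spanned by the vertices within distance $1$ of $\Sigma$. None of these vertices belongs to $W$, so this subcomplex misses $A$. Regarding $\Omega$ as a singular chain, we obtain an $n$-chain $\sigma$ in $\hat P\setminus A$ with $\partial\sigma=\partial\Omega$.

Now $\hat F_\#(\Omega-\sigma)$ is an $n$-cycle in $\hat X$. The chain $\hat F_\#\sigma$ misses $\hat\gamma$, and $\Omega$ contains all the intersections counted in (b). Therefore
$$\hat F_\#(\Omega-\sigma)\cdot\hat\gamma=f_*[M]\cdot\gamma\neq 0,$$
which contradicts \eqref{Eq: acyclic}.
\end{proof}

\appendix
\section{The \texorpdfstring{$\mu$}{mu}-bubble lemma}\label{Append}

Nothing in this appendix is new. We derive Lemma \ref{Lem: bubble} from the following existence theorem for $\mu$-bubbles; see \cite[Proposition 2.1]{Zhu21} or \cite[Proposition 12]{CL24}.

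\begin{theorem}\label{Thm: existence}
Let $B^n$, $3\leq n\leq 7$, be a compact connected oriented Riemannian manifold whose boundary is the disjoint union of two non-empty closed hypersurfaces $\partial_-$ and $\partial_+$. Let $h$ be a smooth function on the interior $\mathring B$ with $h\to\pm\infty$ at $\partial_\mp$. Let $E_0$ be a smooth domain that contains a neighborhood of $\partial_-$ and misses a neighborhood of $\partial_+$. Then the functional
$$E\mapsto\mathcal H^{n-1}(\partial^*E\cap\mathring B)-\int_B(\chi_E-\chi_{E_0})\,h\,\mathrm d\mathcal H^n$$
has a minimizer with smooth boundary among the Caccioppoli sets $E$ for which the symmetric difference $E\triangle E_0$ is relatively compact in $\mathring B$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{Lem: bubble}]
If $N$ is compact, take $\Omega=N$. Otherwise, smoothing a multiple of a distance function gives a smooth proper function $\rho:N\to\mathbb R$, bounded below, with $|\nabla\rho|\leq 1/2$. After subtracting a constant, we may assume that $\rho<-\pi/2$ on $K$ and that $0$ and $\pm\pi/2$ are regular values. On $\{|\rho|<\pi/2\}$ put $h=-\tan\rho$. Then $2|\nabla h|\leq 1+h^2$, and so
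\begin{equation}\label{Eq: h}
R+h^2-2|\nabla h|\geq 1.
\end{equation}

On each component of $\{|\rho|\leq\pi/2\}$ that meets both levels $\rho=\pm\pi/2$, apply Theorem \ref{Thm: existence} with $E_0=\{\rho<0\}$. Let $\Omega$ be the union of the closures of the minimizers, the set $\{\rho\leq-\pi/2\}$, and those components of $\{|\rho|\leq\pi/2\}$ that miss the level $\rho=\pi/2$. This is a compact smooth domain with $K$ in its interior.

Each component $\Sigma$ of $\partial\Omega$ is an interior boundary component of a minimizer. Let $\nu$ be its outward unit normal, $\mathrm{II}$ its second fundamental form and $H$ its mean curvature. The first variation gives $H=h$, and the second variation gives
$$\int_\Sigma|\nabla\phi|^2\geq\int_\Sigma\big(\Ric(\nu,\nu)+|\mathrm{II}|^2+\partial_\nu h\big)\phi^2\qquad\mbox{for all }\phi\in C^\infty(\Sigma).$$
By the Gauss equation, $2\Ric(\nu,\nu)+2|\mathrm{II}|^2=R-R_\Sigma+|\mathrm{II}|^2+H^2$. Together with \eqref{Eq: h}, this yields
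$$\int_\Sigma\big(2|\nabla\phi|^2+R_\Sigma\,\phi^2\big)\geq\int_\Sigma\phi^2.$$
So the first eigenvalue $\lambda$ of $-2\Delta_\Sigma+R_\Sigma$ is at least $1$. If $v>0$ is a first eigenfunction, then $g_\Sigma+v^2\mathrm d\theta^2$ has scalar curvature $R_\Sigma-2v^{-1}\Delta_\Sigma v=\lambda\geq 1$.
\end{proof}

\end{document}
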